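# Sharp asymptotics of spreading terraces in $\mathbb R^N$: equal speeds, locking of fronts, and smoothness of the limiting shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine up to $o(1)$ the large-time shape of spreading solutions of multistable equations $u_t=\Delta u+f(u)$ in $\mathbb R^N$, without assuming that the fronts of the terrace have distinct speeds. The angular shifts converge, as Du and Matano expected. Fronts of equal speed acquire additional logarithmic delays, which we compute, and they all have the same limiting shift. For smooth $f$ the shifts are $C^\infty$. This answers a question of Roquejoffre and Roussier-Michon about the bistable case.

## 1. Introduction

Let $N\ge1$ and consider
$$u_t=\Delta u+f(u),\qquad x\in\mathbb R^N,\ t>0. \tag{1.1}$$
We assume that $f$ has a propagating terrace with linearly stable platforms $Q_k$:

**(H)** $f\in C^1(\mathbb R)$, $f>0$ on $(-\infty,0)$ and $f<0$ on $(p,\infty)$. There are zeros $p=Q_0>\dots>Q_n=0$ of $f$ with $f'(Q_k)<0$, speeds $0<c_1\le\dots\le c_n$, and profiles $U_k$, fixed from now on, such that
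$$U_k''+c_kU_k'+f(U_k)=0,\quad U_k'<0,\quad U_k(-\infty)=Q_{k-1},\quad U_k(+\infty)=Q_k .$$

The hypotheses (f1)–(f3) of Du and Matano imply (H); see [DM, §1.2]. Unlike (f3), (H) requires no nondegeneracy of the other zeros of $f$.

Let $b_*$ be the smallest positive zero of $f$. As in [DM], we consider solutions with $u_0\in L^\infty$ and $\limsup_{|x|\to\infty}u_0<b_*$ such that $u(\cdot,t)\to p$ locally uniformly. We call them *spreading*. Write $r=|x|$ and $\nu=x/|x|$. For functions $X_1,\dots,X_n$ on $\mathbb S^{N-1}$ put
$$S[X](x)=\sum_{k=1}^n\big[U_k(r-X_k(\nu))-Q_k\big].$$

### Previous results

Under (f1)–(f3), Du and Matano [DM] proved that $\|u(t)-S[X(t)]\|_\infty\to0$ with
$$X_k=c_kt+\eta_k(t)+\tilde\eta_k(\nu,t),\qquad \eta_k'\to0,\qquad \tilde\eta_k\text{ bounded}.$$
If the speeds are distinct, one can take $\eta_k=-\frac{N-1}{c_k}\log t$. If $c_k=c_{k+1}$, they show that $\eta_{k+1}-\eta_k\to\infty$, without a rate.

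They expect $\tilde\eta_k$ to converge [DM, Remark 1.8(ii)]. For distinct speeds, convergence is known when $N=1$ [MP] and is indicated for radial solutions in [DM, Remark 4.5]. Giletti and Rossi [GR] treat periodic media, at the level of spreading speeds.

For smooth bistable $f$, so that $n=1$, the sharpest result I know is due to Roquejoffre and Roussier-Michon [RR], following [U, Y, R]. For a class of compactly supported data they prove convergence to a Lipschitz shift. They ask whether this shift is $C^2$ or whether its derivative can be discontinuous [RR, §5]. For the Fisher–KPP equation, which does not satisfy (H), see [RRR] and the recent study of level sets in [W].

### The theorem

A *cluster* is a maximal set $\{i,\dots,\ell\}$ of indices with the same speed. Its largest index, the outermost front, is its *leader*. The other indices are *followers*. Let $\ell(k)$ be the leader of the cluster containing $k$. Define $\lambda_k>0$ for $0\le k<n$, and $\mu_k>0$ and $\Gamma_k\ge 0$ for $1\le k\le n$, by
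$$\lambda_k^2+c_{k+1}\lambda_k+f'(Q_k)=0,\qquad \mu_k^2-c_k\mu_k+f'(Q_k)=0,\qquad \Gamma_k=\sum_{j=k}^{\ell(k)-1}\frac1{\lambda_j}.$$
For a follower, $\mu_k=\lambda_k+c_k$. For a leader, $\Gamma_k=0$.

The platforms are hyperbolic saddles of the profile equations. Hence $U_k''/U_k'$ tends to $\lambda_{k-1}$ at $-\infty$ and to $-\mu_k$ at $+\infty$. If $f'$ is locally Lipschitz, there are $A_k,B_k>0$ such that
$$\begin{aligned}U_k(z)-Q_k&=A_ke^{-\mu_kz}+O(e^{-2\mu_kz})&&(z\to+\infty),\\ Q_k-U_{k+1}(z)&=B_ke^{\lambda_kz}+O(e^{2\lambda_kz})&&(z\to-\infty).\end{aligned}\tag{1.2}$$
In that case we set, for each follower $k$,
$$K_k=\frac{A_kB_k\,\mu_k(\lambda_k+\mu_k)}{\int_{\mathbb R}e^{c_kz}U_k'(z)^2\,dz}.$$

**Theorem 1.** Assume (H). There are $C^1$ functions $m_k(t)$, independent of the solution, of the form
$$m_k(t)=c_kt-\Big(\frac{N-1}{c_k}+\Gamma_k+o(1)\Big)\log t,$$
with no $o(1)$ term when $k$ is a leader, such that the following hold.

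**(a) Convergence and locking.** For every spreading solution there are Lipschitz functions $s_k$ on $\mathbb S^{N-1}$, with $s_j=s_k$ whenever $c_j=c_k$, such that
$$\sup_{x\ne0}\Big|u(x,t)-\sum_{k=1}^n\big[U_k\big(|x|-m_k(t)-s_k(\nu)\big)-Q_k\big]\Big|\longrightarrow0\quad(t\to\infty). \tag{1.3}$$

**(b) Explicit positions and a rate.** Suppose that the speeds are distinct, or that $f'$ is locally Lipschitz. Then
$$m_k(t)=c_kt-\frac{N-1}{c_k}\log t-\sum_{j=k}^{\ell(k)-1}\frac1{\lambda_j}\log\frac{K_j\,t}{\Gamma_j},$$
and the left side of (1.3) is $O(t^{-\theta})$ for some $\theta>0$.

**(c) Smoothness.** If $f\in C^\infty$, then $s_k\in C^\infty(\mathbb S^{N-1})$. For $a\in(Q_k,Q_{k-1})$ and large $t$, the level set $\{u(\cdot,t)=a\}$ is a graph $r=m_k(t)+\rho_a(\nu,t)$, and $\rho_a(\cdot,t)\to s_k+U_k^{-1}(a)$ in every $C^j$. In particular, for $N\ge2$ it is eventually strictly convex.

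**(d) Different clusters are independent.** Let $\epsilon>0$, and let $\sigma_k\in C(\mathbb S^{N-1})$ satisfy $\sigma_k=\sigma_{\ell(k)}$. There are $T>0$ and a spreading solution with compactly supported $0\le u_0\le p$ such that $\|s_k-\sigma_k-c_kT\|_\infty<\epsilon$ for all $k$.

Part (a) proves the convergence expected in [DM], under weaker hypotheses. It also removes the assumption of distinct speeds from the logarithmic law, and shows that the coefficient $(N-1)/c_k$ is correct exactly for leaders. Part (c) is new already for $n=1$.

Equal speeds are forced when $f$ is periodic. For example, let $f(u)=\sin\alpha-\sin(u+\alpha)$ on $[0,2\pi n]$, with $0<\alpha<\pi/2$. All fronts have one speed $c$, and the $k$-th has delay $\big(\frac{N-1}c+\frac{n-k}\lambda\big)\log t+O(1)$, where $\lambda^2+c\lambda=\cos\alpha$.

### Tools and credits

We use the comparison principle, interior parabolic estimates, Sturm's theorem on sign changes, and the following two known facts. The convergence theorems of [DM] are not used.

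**(F1)** [BH, Theorem 3.1] Let $|\nu_*|=1$. An entire solution of (1.1) lying between two translates of $U_k(x\cdot\nu_*-c_kt)$ is itself such a translate.

**(F2)** [He, §5.4] Let $\mathcal L_k=\partial_z^2+c_k\partial_z+f'(U_k)$ act on bounded uniformly continuous functions on $\mathbb R$. Then $0$ is a simple isolated eigenvalue, with eigenfunction $U_k'$. Its spectral projection $\Pi$ satisfies $\|e^{t\mathcal L_k}(1-\Pi)\|\le Ce^{-\beta t}$ for some $\beta>0$.

Our barriers are of Fife–McLeod type [FM]. The solvability computation in §2.1 is the usual one for weakly interacting fronts in one dimension [CP, E, PRU]. The steepness argument in §2.2 goes back to Kolmogorov, Petrovskii and Piskunov; see also [DGM]. Bounding angular derivatives by a longitudinal derivative is an idea from [RR]. Section 7 uses Alinhac's "good unknown" [A].

Throughout, $t$ is large and $\|\cdot\|$ is the supremum norm. The positive constants $C,M$ (large) and $\beta,\delta,\kappa,\theta$ (small) may change from one argument to the next.

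## 2. One cluster in one dimension

Fix a cluster $\{i,\dots,\ell\}$ with speed $c$. Put
$$\mathcal N_cw=w_t-w_{zz}-cw_z-f(w),\qquad \Sigma[h](z)=Q_\ell+\sum_{k=i}^\ell\big[U_k(z-h_k)-Q_k\big].$$

**Proposition 2.** There are $\theta\in(0,\frac12]$, a $C^{2,1}$ function $w(z,t)$, called the *block* of the cluster, and $C^1$ functions $h_i(t),\dots,h_\ell(t)$ such that:

- **(B1)** $w,w_z,w_{zz}$ are bounded and $|\mathcal N_cw|\le Ct^{-1-\theta}$.
- **(B2)** $|w-Q_{i-1}|+|w_z|\le Ct^{-1-\theta}$ for $z\le-C\log t$, and $|w-Q_\ell|+|w_z|\le Ct^{-1-\theta}$ for $z\ge C\log t$.
- **(B3)** $\|w(t)-\Sigma[h(t)]\|_{C^1(\mathbb R)}\to0$.
- **(B4)** $h_\ell=0$, $h_k'\to0$ and $h_k/\log t\to-\Gamma_k$.

If $i=\ell$ or $f'$ is locally Lipschitz, the norm in (B3) is $O(1/t)$ and
$$h_k(t)=-\sum_{j=k}^{\ell-1}\lambda_j^{-1}\log(K_jt/\Gamma_j).\tag{2.1}$$

If $i=\ell$, take $w=U_\ell$. We assume below that $i<\ell$.

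### 2.1. Proof when $f'$ is locally Lipschitz

Define $h_k$ by (2.1) and let $z_k=z-h_k$. For $k<\ell$ put
$$\epsilon_k=e^{-\lambda_k(h_{k+1}-h_k)}=\frac{\Gamma_k}{K_kt},\qquad\text{so that}\qquad h_k'=-K_k\epsilon_k .$$

**Correctors.** For $k<\ell$ let
$$E_k=B_ke^{\lambda_kz}\big(f'(U_k)-f'(Q_k)\big)=\mathcal L_k(B_ke^{\lambda_kz}).$$
Both $E_k$ and $U_k'$ are $O(e^{-\kappa|z|})$ if $\kappa<\min(c,\lambda_{k-1},\lambda_k)$. The identity $e^{cz}U_k'\mathcal L_k\phi=(e^{cz}(U_k'\phi'-U_k''\phi))'$ and the tail asymptotics give
$$\int e^{cz}U_k'E_k\,dz=-A_kB_k\mu_k(\lambda_k+\mu_k).$$
Thus $\int e^{cz}U_k'(K_kU_k'+E_k)\,dz=0$. The function
$$\phi_k(z)=U_k'(z)\int_0^z\frac{e^{-cy}}{U_k'(y)^2}\int_{-\infty}^ye^{cs}\,U_k'\,(K_kU_k'+E_k)\,ds\,dy$$
solves $\mathcal L_k\phi_k=K_kU_k'+E_k$. The inner integral is $O(e^{cy}|U_k'(y)|e^{-\kappa|y|})$; for $y>0$, write it as minus the integral over $(y,\infty)$. Hence $\phi_k,\phi_k',\phi_k''=O(e^{-\kappa|z|})$.

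Set
$$w=\Sigma[h]+\sum_{k<\ell}\epsilon_k\phi_k(z_k).$$
All assertions except the bound on $\mathcal N_cw$ are now immediate.

**Interaction.** Define the tails
$$D_j=U_j(z_j)-Q_j\ \ (z_j\ge0),\qquad D_j=U_j(z_j)-Q_{j-1}\ \ (z_j<0).\tag{2.2}$$
Then $|f(U_j(z_j))|\le C|D_j|$. Since $\mu_j=\lambda_j+c$, for small $\delta$ and $\theta$ we have
$$|D_j|\le Ct^{-1-\theta}\quad\text{if } z\le h_{j-1}-\delta\log t\ \text{ or }\ z\ge h_{j+1}-\delta\log t,\tag{2.3}$$
$$|D_kD_{k+1}|\le Ct^{-1}e^{-cz_k}\quad\text{if } h_k\le z\le h_{k+1},\tag{2.4}$$
whenever the indices belong to the cluster. We claim that
$$I_0:=f(\Sigma[h])-\sum_kf(U_k(z_k))=-\sum_{k<\ell}\epsilon_kE_k(z_k)+O(t^{-1-\theta}).\tag{2.5}$$
Call $\{|z_k|\le\delta\log t\}$ the $k$-th core. The cores are disjoint for small $\delta$. Outside the $k$-th core, $\epsilon_kE_k(z_k)=O(t^{-1-\theta})$.

Between the cores $k$ and $k+1$, (2.3) lets us discard all tails except $D_k$ and $D_{k+1}$. Then (2.4) and
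$$|f(Q_k+a+b)-f(Q_k+a)-f(Q_k+b)|\le C|ab|\tag{2.6}$$
give $I_0=O(t^{-1-\theta})$. To the left of the first core, and in or to the right of the last core, only one front remains, and the same bound holds.

In the $k$-th core with $k<\ell$, only $U_k$ and $D_{k+1}$ remain. For small $\delta$, (1.2) gives
$$D_{k+1}=-B_k\epsilon_ke^{\lambda_kz_k}+O(t^{-3/2})=O(t^{-3/4}).$$
So $I_0=(f'(U_k)-f'(Q_k))D_{k+1}+O(t^{-1-\theta})$ there. This proves (2.5).

Finally, $\Sigma[h]-U_k(z_k)=O(t^{-3/4})$ in the $k$-th core, and $\phi_k(z_k)=O(t^{-\kappa\delta})$ outside it. Therefore
$$f(w)-f(\Sigma[h])=\sum_{k<\ell}\epsilon_k\,(f'(U_k)\phi_k)(z_k)+O(t^{-1-\theta}).$$
Since $\partial_t(\epsilon_k\phi_k(z_k))=O(t^{-2})$, we conclude that
$$\mathcal N_cw=\sum_{k<\ell}\epsilon_k\,(K_kU_k'+E_k-\mathcal L_k\phi_k)(z_k)+O(t^{-1-\theta})=O(t^{-1-\theta}).\qquad\square$$

### 2.2. Proof when $f$ is only $C^1$

Let $w$ solve $\mathcal N_cw=0$, with $w(z,0)=Q_{i-1}$ for $z<0$ and $w(z,0)=Q_\ell$ for $z>0$. For $t>0$ we have $Q_\ell<w<Q_{i-1}$ and $w_z<0$. Define $\zeta_k\in C^1$ by $w(\zeta_k(t),t)=U_k(0)$.

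**Step 1: barriers.** Let $\rho_k(z)=1+e^{\gamma_kz}$. Suppose that $\gamma_k=0$, or that $k<\ell$ and $0<\gamma_k<\lambda_k$, or that $k>i$ and $-\mu_{k-1}<\gamma_k<0$. Then $\mathcal L_k\rho_k/\rho_k$ has negative limits at $\pm\infty$, so
$$-\mathcal L_k\rho_k\ge2\beta\rho_k-M|U_k'|.\tag{2.7}$$
Given $a_i,\dots,a_{\ell-1}>0$ and a small $\theta$, put
$$q=t^{-1-\theta},\qquad b_k^\pm(t)=-\sum_{j=k}^{\ell-1}a_j\log t\mp t^{-\theta/2},\qquad b^\pm_{i-1}=-\infty,\quad b^\pm_{\ell+1}=+\infty.$$
The $a_j$ and $\gamma_k$ will be chosen differently for the two signs.

*Subsolution.* Take any $a_k>1/\lambda_k$. Let $\gamma_k=(1+\theta)/a_k<\lambda_k$ for $k<\ell$, and $\gamma_\ell=0$. Define
$$w_k^-=(U_k-q\rho_k)(z-b_k^-)\quad\text{for } b_{k-1}^-\le z\le b_{k+1}^--Z.$$
On this interval $q\rho_k$ is as small as we wish when $Z$ and $t$ are large. By (2.7) and the continuity of $f'$,
$$\mathcal N_cw_k^-\le\big((b_k^-)'+Mq\big)|U_k'|-\beta q\rho_k\le0 .$$
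We compare neighbouring pieces as $t\to\infty$.

- At $z=b_{k+1}^--Z$, we have $w_k^-\to Q_k-e^{-\gamma_kZ}$ and $w_{k+1}^-\to U_{k+1}(-Z)$. The second limit is larger for large $Z$, because $\gamma_k<\lambda_k$.
- At $z=b_{k-1}^-$, we have $w_k^-\to Q_{k-1}$ and $w_{k-1}^-\to U_{k-1}(0)>Q_{k-1}$.

So the maximum $w^-$ of the pieces defined at each point is a continuous subsolution for large $t$.

*Supersolution.* Take any $a_k\in(1/\mu_k,1/\lambda_k)$ and $\lambda_k'\in(\lambda_k,1/a_k)$. For $k<\ell$ and small $\delta>0$ there is a solution of $\mathcal L_k\varphi_k=\delta\varphi_k$ with
$$\varphi_k\ge C^{-1}(U_k')^2,\quad|\varphi_k'|\le C\varphi_k,\quad\varphi_k\le|U_k'|\ \ (z\le0),\quad\varphi_k\le Ce^{\lambda_k'z}\ \ (z\ge0).\tag{2.8}$$
To see this, write $\varphi_k=|U_k'|\exp\int_0^z\psi$. The equation becomes
$$\psi'=\delta-\psi^2-(c+2U_k''/U_k')\psi.$$
A large interval $[0,C]$ is forward invariant, so it contains a solution defined on all of $\mathbb R$. Near $-\infty$ we have $\psi'\le\delta-c\psi$, hence $\psi\le\delta/c$. At $+\infty$ we have $\limsup\psi\le\lambda_k+\mu_k+\sqrt\delta$. These bounds give (2.8).

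Put $\varphi_\ell=0$, $\gamma_i=0$, and $\gamma_k=-(1+\theta)/a_{k-1}$ for $k>i$. Choose $\theta$ so small that $\gamma_k>-\mu_{k-1}$ for $k>i$ and $\lambda_k'a_k<1-2\theta$ for $k<\ell$. Define
$$w_k^+=(U_k+q\rho_k-t^{-1+2\theta}\varphi_k)(z-b_k^+)\quad\text{for } b_{k-1}^++Z\le z\le b_{k+1}^+.$$
On this interval $t^{-1+2\theta}\varphi_k\to0$ uniformly, and $q\rho_k$ is small for large $Z$ and $t$. Hence
$$\mathcal N_cw_k^+\ge\big((b_k^+)'-Mq\big)|U_k'|+\beta q+\tfrac\delta2t^{-1+2\theta}\varphi_k .$$
For $k=\ell$ the first term is nonnegative. For $k<\ell$ it is at least $-Ct^{-1}|U_k'|$. By (2.8) and the arithmetic-geometric mean inequality, the other two terms then add up to at least $C^{-1}t^{-1+\theta/2}|U_k'|$. So $\mathcal N_cw_k^+\ge0$.

Again we compare neighbouring pieces.

- At $z=b_{k-1}^++Z$, we have $w_k^+\to Q_{k-1}+e^{\gamma_kZ}>U_{k-1}(Z)=\lim w_{k-1}^+$ for large $Z$.
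- At $z=b_{k+1}^+$, we have $w_k^+\to Q_k>U_{k+1}(0)=\lim w_{k+1}^+$.

So the minimum $w^+$ of the pieces is a continuous supersolution.

At a large time $T$, suitable translates of $w^\pm$ enclose the initial step. Thus
$$w^-(z+C,t+T)\le w(z,t)\le w^+(z-C,t+T).$$
With interior estimates, this gives (B2). Since $w^\pm(b_k^\pm+z,t)\to U_k(z)$ for $|z|\le1$, it also gives $b_k^--C\le\zeta_k\le b_k^++C$. The $a_k$ can be taken arbitrarily close to $1/\lambda_k$. Therefore $\zeta_\ell$ is bounded and $\zeta_k/\log t\to-\Gamma_k$.

**Step 2: profiles.** Let $P(a,t)$ be the value of $-w_z$ at the point where $w=a$. Define $P_0$ by $P_0(U_k)=-U_k'$, with $P_0=0$ at the platforms.

Let $\tilde w$ be another solution with values in $(Q_\ell,Q_{i-1})$. By Sturm's theorem, $w-\tilde w$ changes sign at most once, and from $+$ to $-$. Apply this to the translates of $w(\cdot,\cdot+\tau)$, $\tau>0$, and of the $U_k$. It follows that $P$ is nonincreasing in $t$ and $P\ge P_0$. Let $P_\infty\ge P_0$ be its limit.

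Let $\Phi$ be a $C^2_{\rm loc}$ limit point of $w(\zeta_k(t)+\cdot,t)$. Then $\Phi(0)=U_k(0)$ and $\Phi'(0)\le U_k'(0)<0$. The strong maximum principle, applied to the $z$-derivative of the limiting entire solution, gives $\Phi'<0$ everywhere. Hence $\Phi'=-P_\infty(\Phi)$. This determines $\Phi^{-1}$ by quadrature, so the limit point is unique.

Consequently $\zeta_k'=-(w_t/w_z)(\zeta_k,t)$ converges, and its limit is $0$ by Step 1. Passing to the limit in the equation gives $\Phi''+c\Phi'+f(\Phi)=0$.

On the range of $\Phi$, away from the platforms, both $P_\infty$ and $P_0$ solve $PP'=cP-f$. So
$$(P_\infty^2-P_0^2)'=2c(P_\infty-P_0)\ge0 .$$
The continuous function $P_\infty^2-P_0^2$ is thus nonnegative and nondecreasing. It tends to $0$ at the upper end of the range, because $P_\infty$ does. Hence it vanishes, so $\Phi'(0)=U_k'(0)$ and $\Phi=U_k$. Since $w$ is monotone in $z$ and $w_{zz}$ is bounded, $\|w-\Sigma[\zeta]\|_{C^1}\to0$.

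**Step 3: the leader.** By Step 2, $w(\cdot,T)\ge U_\ell(\cdot-\zeta_\ell(T))-\eta$ with $\eta=\eta(T)\to0$. The Fife–McLeod subsolution
$$U_\ell\big(z-\zeta_\ell(T)+M\eta(1-e^{-\beta(t-T)})\big)-\eta e^{-\beta(t-T)}$$
gives $\liminf_{t\to\infty}\zeta_\ell(t)\ge\zeta_\ell(T)-M\eta(T)$. So the bounded function $\zeta_\ell$ converges. Translate $w$ to make the limit $0$. Then take $h_\ell=0$, and $h_k=\zeta_k$ for $k<\ell$. $\square$

## 3. Barriers in $\mathbb R^N$

Fix a block for each cluster, with a common $\theta$, and define
$$m_k(t)=c_kt-\frac{N-1}{c_k}\log t+h_k(t).$$
These functions have the form stated in Theorem 1, and $m_k'\to c_k$.

Let $\Theta(t)\ge t^{-\theta}$ decrease to $0$ and dominate the norms in (B3). Under the hypothesis of (b), take $\Theta=Ct^{-\theta}$. Fix a smooth cutoff $\chi=\chi_0(r/t)\in[0,1]$, equal to $0$ for $r\le c_1t/4$ and to $1$ for $r\ge c_1t/2$. Put
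$$\hat S[X]=p+\chi\,(S[X]-p).$$
We write $\nabla_S,\Delta_S$ for the gradient and Laplacian on the sphere; they vanish if $N=1$.

The next lemma lets us restart the internal clock of the blocks at a very different time $T'$. This changes the gaps inside a cluster without moving its leader, and is the source of locking.

**Lemma 3.** There is $\eta_0>0$, and for each $R$ there are $T_0$ and $C$, with the following property. Let $T\ge T_0$, $T'\in[T^{1/2},T^2]$ and $\eta\in[0,\eta_0]$. Let $\sigma_k=\sigma_{\ell(k)}\in C^2(\mathbb S^{N-1})$ satisfy $|\sigma_k|+|\nabla_S\sigma_k|\le R$ and $|\Delta_S\sigma_k|\le RT^{1/2}$. Put
$$X_k(\nu,t)=m_{\ell(k)}(t)+\sigma_k(\nu)+h_k(t-T+T'),\qquad\bar\eta=C\big(\eta+\Theta(T^{1/2})\big).$$
If a bounded solution of (1.1) on $t\ge T$ satisfies $u(T)\le S[X(T)]+\eta$, then
$$u(t)\le S[X(t)+\bar\eta]+\varrho(t)\qquad(t\ge T),$$
where $0\le\varrho\le\bar\eta$ and $\varrho(t)\to0$. Likewise, $u(T)\ge S[X(T)]-\eta$ implies $u(t)\ge S[X(t)-\bar\eta]-\varrho(t)$.

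*Proof.* Choose $\beta,\eta_0$ so that $f'\le-3\beta$ within distance $4\eta_0$ of the platforms. Suppose that all gaps $Y_{k+1}-Y_k$ are large. Then the positive function $-\partial_rS[Y]$ has a fixed positive lower bound wherever $S[Y]$ is at distance at least $\eta_0$ from the platforms. So, with $M$ depending only on $f$,
$$-M\partial_rS[Y]-f'(S[Y]+y)\ge3\beta\qquad(|y|\le3\eta_0).\tag{3.1}$$

Let $\tilde t=t-T+T'$ and $d(t)=(t-T+T^{1/2})^{-1-\theta}$. Then
$$T^{1/2}\le\tilde t\le t^2,\qquad \tilde t^{-1-\theta}+t^{-3/2}\le2d(t),\qquad\int_T^\infty d\le C\Theta(T^{1/2}).$$
For a $C^1$ function $a(t)$ with $|a|\le M\eta_0/\beta+1$, define
$$W=p+\chi\sum\big[w(r-m_\ell(t)-\sigma_\ell(\nu)-a(t),\tilde t)-Q_{i-1}\big],\qquad V=-\chi\sum w_z .$$
The sums run over the clusters $\{i,\dots,\ell\}$ and their blocks $w$. By (B3),
$$|W-S[X+a]|+|V+\partial_rS[X+a]|\le C\Theta(\tilde t).$$
By (B4), the gaps of $X$ are uniformly large when $T_0$ is large. So (3.1) gives
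$$MV-f'(W+y)\ge2\beta\qquad(|y|\le2\eta_0).\tag{3.2}$$

Let $\mathcal NW=W_t-\Delta W-f(W)$. Applied to one block with the above arguments, $\mathcal N$ gives
$$\mathcal N_cw+\Big(\frac{N-1}{c_\ell t}-\frac{N-1}r+\frac{\Delta_S\sigma_\ell}{r^2}-a'\Big)w_z-\frac{|\nabla_S\sigma_\ell|^2}{r^2}w_{zz}.$$
For $r\ge c_1t/4$ this equals $-a'w_z+O(d)$. Indeed, either $|r-c_\ell t|\le C\log t$, or $w_z=O(d)$ by (B2).

At each point, all blocks but at most one are in the range of (B2), and for $r\le c_1t/2$ all of them are. Since $f$ is locally Lipschitz and vanishes at the platforms, the cutoff and the interaction between blocks contribute $O(d)$. Hence
$$\mathcal NW=a'V+O(d),$$
with a constant independent of $a$.

Now take
$$q(t)=\big(\eta+C_1\Theta(T^{1/2})\big)e^{-\beta(t-T)}+C_1d(t),\qquad a(t)=\pm M\int_T^tq,$$
with first $C_1$ and then $T_0$ large. Then $q\le2\eta_0$, the bound on $a$ holds, and $d'\ge-\beta d$. By (3.2),
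$$\pm\mathcal N(W\pm q)\ge q'+2\beta q-Cd\ge0 .$$
The comparison principle finishes the proof, with $\varrho=q+C\Theta(\tilde t)$. $\square$

## 4. Trapping and a Lipschitz bound

From now on $u$ is a spreading solution.

**Lemma 4.** There is $R_0$ such that, uniformly in $x$,
$$S[m(t)-R_0]-o(1)\le u(t)\le S[m(t)+R_0]+o(1).$$

*Proof.* Comparison with the ODE gives $\liminf_{t\to\infty}\inf u\ge0$ and $\limsup_{t\to\infty}\sup u\le p$. Since $u\to p$ locally uniformly, there is $t_1$ with $u(t_1)\ge S[m(T_0)]-\eta_0$.

Choose $b\in(0,b_*)$ with $b>\limsup_{|x|\to\infty}u_0$. Let $\psi'=f(\psi)$ with $\psi(0)=b$, so that $\psi\to0$. For each $t$,
$$(u-\psi)_+\le e^{Ct}e^{t\Delta}(u_0-b)_+\to0\qquad(|x|\to\infty).$$
So there is $t_2$ such that $u(t_2)\le p+\eta_0/2$ everywhere and $u(t_2)\le\eta_0$ outside a ball. Then $u(t_2)\le S[m(T)]+\eta_0$ for large $T$.

Apply Lemma 3, with $\sigma=0$ and $T'=T$, to time translates of $u$. A time translation changes $m$ by a bounded amount. $\square$

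Let $t_j\to\infty$ and $x_j\in\mathbb R^N$. Along a subsequence, $u(x_j+\cdot,t_j+\cdot)$ converges in $C^{2,1}_{\rm loc}$. By Lemma 4 and (F1), after a further extraction one of two cases occurs.

- **(L1)** $\big||x_j|-m_k(t_j)\big|\to\infty$ for all $k$, and the limit is a platform.
- **(L2)** $|x_j|-m_k(t_j)$ is bounded for one $k$, $x_j/|x_j|\to\nu_*$, and the limit is a translate of $U_k(x\cdot\nu_*-c_kt)$.

Call a set $\{|r-m_k(t)|\le R\}$ a *shell*. For large $t$ the following hold.

- On any fixed shell, $u_t\ge\delta$ and $u_r\le-\delta$.
- Everywhere, $u_t\ge-o(1)$.
- Outside sufficiently wide shells, $f'(u)\le-3\beta$.

Put
$$L=\partial_t-\Delta-f'(u),\qquad\omega=(1+r^2/t^2)^{1/2},\qquad\|\phi(t)\|_J=\|\omega^{-J}\phi(\cdot,t)\|\quad(J\ge0).$$
The weight $\omega$ is bounded on shells.

**Lemma 5.** Suppose that $\|\phi(t)\|_J$ is locally bounded in $t$. If $L\phi=0$, then $\|\phi\|_J=O(1)$. If $\|L\phi\|_J=O(t^{-1+\epsilon})$ with $\epsilon>0$, then $\|\phi\|_J=O(t^\epsilon)$.

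*Proof.* For suitable $M,T$ and all $t\ge T$,
$$Mu_t-f'(u)\omega^J\ge2\beta\omega^J,\qquad|(\partial_t-\Delta)\omega^J|\le\beta\omega^J.$$
Let $q(t)>0$ satisfy $q'\ge-\beta q/2$. Since $Lu_t=0$, the function $\Phi=q\omega^J+Mu_t\int_T^tq$ satisfies $L\Phi\ge\frac\beta2q\omega^J$. Take $q=Ce^{-\beta t/2}$ in the first case and $q=Ct^{-1+\epsilon}$ in the second. Comparison gives $|\phi|\le\Phi$. $\square$

Let $\Omega$ denote any rotation field $x_a\partial_b-x_b\partial_a$, $a<b$. These fields commute with $\partial_t,\partial_r,\Delta,\Delta_S$, and $\Delta_S=\sum\Omega^2$. We have $L\Omega u=0$ and $|\Omega u|\le Cr$. So Lemma 5 with $J=1$ shows that **$\Omega u$ is bounded on shells**.

We now define the front positions $\xi_k(\nu,t)$ as solutions of a parabolic equation on the sphere. Let $\mathcal H_k=\partial_t-m_k(t)^{-2}\Delta_S$. For a large $T_1$, solve
$$\mathcal H_k\xi_k=c_k+g_k,\qquad g_k:=u(\xi_k\nu,t)-U_k(0),\qquad\xi_k(\cdot,T_1)=m_k(T_1).\tag{4.1}$$
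The nonlinearity is bounded and Lipschitz, so the solution is global. From now on put
$$y_k=\xi_k-m_k,\qquad z_k=r-\xi_k.$$

The heat semigroup on the sphere satisfies $\|\nabla_Se^{\tau\Delta_S}\phi\|\le C\tau^{-1/2}\|\phi\|$. By Duhamel's formula, for $1\le\tau\le t/2$,
$$\|\nabla_S\phi(t)\|\le Ct\Big(\tau^{-1/2}\|\phi(t-\tau)\|+\tau^{1/2}\sup_{[t-\tau,t]}\|\mathcal H_k\phi\|\Big).\tag{4.2}$$

**Lemma 6.** We have $|y_k|+|\nabla_Sy_k|\le C$ and $|\Delta_Sy_k|\le Ct$. Moreover $\partial_t\xi_k\to c_k$ uniformly, and $\|u(t)-S[\xi(t)]\|\to0$.

*Proof.* The equation for $y_k$ is
$$\mathcal H_ky_k=c_k-m_k'+u((m_k+y_k)\nu,t)-U_k(0).$$
By Lemma 4, for large $T_1$ the constants $R_0+1$ and $-(R_0+1)$ are a supersolution and a subsolution. So $y_k$ is bounded.

Next, $\mathcal H_k\Omega y_k=u_r\,\Omega y_k+\Omega u$, where $u_r$ and $\Omega u$ are evaluated at $\xi_k\nu$. There $u_r\le-\delta$ and $|\Omega u|\le C$. The maximum principle bounds $\Omega y_k$. Then (4.2) with $\tau=1$ gives $|\Delta_Sy_k|\le Ct$.

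Let $t_j\to\infty$ and $\nu_j\to\nu_*$. By (L2), and since $m_k^{-2}\Delta_Sy_k\to0$, a subsequence of $y_k(\nu_j,t_j+\cdot)$ converges to a bounded entire solution of
$$Y'=U_k(Y-a)-U_k(0)$$
for some $a\in\mathbb R$. Along it, $g_k(\nu_j,t_j+\cdot)$ converges to the right side. The only bounded entire solution is $Y\equiv a$. Hence $g_k\to0$ and $\partial_t\xi_k\to c_k$ uniformly.

Since $g_k\to0$, the translate in (L2) is the one centred at $\xi_k$. Together with (L1), this gives $\|u-S[\xi]\|\to0$. $\square$

## 5. Proof of (a) and (d)

**Proof of (a).** For large $T$ let $\sigma_k=e^{T^{-1}\Delta_S}y_{\ell(k)}(\cdot,T)$. By the Lipschitz bound in Lemma 6,
$$\|\sigma_k-y_{\ell(k)}(T)\|\le CT^{-1/2},\qquad|\sigma_k|+|\nabla_S\sigma_k|\le C,\qquad|\Delta_S\sigma_k|\le CT^{1/2}.$$
Let $X^+$ and $X^-$ be the positions in Lemma 3 for $T'=T^{1/2}$ and $T'=T^2$, respectively.

For a leader, $|X_k^\pm(T)-\xi_k(T)|\le CT^{-1/2}$. For a follower, $\Gamma_k>0$, so (B4) gives
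$$h_k(T^{1/2})-h_k(T)\to+\infty,\qquad h_k(T^2)-h_k(T)\to-\infty.$$
Hence $X_k^-(T)\le\xi_k(T)\le X_k^+(T)$ for followers. Since $S$ is increasing in each position,
$$S[X^-(T)]-\eta(T)\le u(T)\le S[X^+(T)]+\eta(T),$$
where
$$\eta(T):=\|u(T)-S[\xi(T)]\|+CT^{-1/2}\to0 .$$

Apply Lemma 3. For $t\ge2T$ we have
$$|X_k^\pm(t)-m_k(t)-\sigma_k|\le T^2\sup_{\tau\ge t/2}|h'(\tau)|.$$
Also, for large $t$,
$$\max_k\|y_k(t)-\sigma_k\|\le C\,\|S[m(t)+y(t)]-S[m(t)+\sigma]\|.$$
To see this, evaluate at $r=\xi_k$. The shifts are bounded, $U_k'<0$, and the other fronts contribute only $o(1)\max_j\|y_j-\sigma_j\|$.

Combining these estimates, for $t\ge 2T$ and with $C$ independent of $t$ and $T$,
$$\|y_k(t)-y_{\ell(k)}(T)\|\le C\Big(\eta(T)+\Theta(T^{1/2})+\eta(t)+T^2\sup_{\tau\ge t/2}|h'(\tau)|\Big).\tag{5.1}$$
Let $t\to\infty$ and then $T\to\infty$. It follows that all the $y_k$ in a cluster converge uniformly to one and the same limit $s_k=s_{\ell(k)}$. By Lemma 6 this limit is Lipschitz and (1.3) holds. $\square$

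**Proof of (d).** We may assume that $\sigma$ is smooth. For small $\eta$ and large $T$ take
$$u_0=\big(\hat S[m(T)+\sigma]-\eta\big)_+,$$
with $\chi$ evaluated at time $T$. This function has compact support, takes values in $[0,p]$, and is within $2\eta$ of $S[m(T)+\sigma]$.

Lemma 3 with $T'=T$ traps $u(t-T)$ between $S[m(t)+\sigma\pm\bar\eta]\pm o(1)$. So $u$ is spreading. Since $m_k(t)-m_k(t-T)\to c_kT$, we get $\|s_k-\sigma_k-c_kT\|\le\bar\eta$, which can be made arbitrarily small. $\square$

## 6. Proof of (b)

The definition (4.1) adds a feedback term to the linearized equation. This term damps the neutral translation mode.

**Lemma 7.** Let $b>0$, and let $\|\phi(t)\|_J$ be locally bounded in $t$. Suppose that
$$L\phi=\chi\sum_k\phi(\xi_k\nu,t)\,U_k'(z_k)+\psi,\qquad\|\psi(t)\|_J\le Ct^{-b}+o(1)\|\phi(t)\|_J .$$
Then $\|\phi(t)\|_J=O(t^{-b})$.

*Proof.* Suppose not, and fix a large $T$. There are points $(x_j,t_j)$ with $t_j\to\infty$ and
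$$t_j^b\,|\omega^{-J}\phi|(x_j,t_j)\ge\tfrac12\sup_{T\le t\le t_j}t^b\|\phi(t)\|_J\to\infty .$$
Consider $\phi(x_j+\cdot,t_j+\cdot)/\phi(x_j,t_j)$ on compact subsets of $\mathbb R^N\times(-\infty,0]$. These functions are bounded by $2+o(1)$. In their equations the feedback term is bounded and the contribution of $\psi$ tends to $0$. By parabolic estimates, a subsequence converges locally uniformly to a bounded function $\phi_\infty$ with $\phi_\infty(0,0)=1$.

In case (L1), $\partial_t\phi_\infty=\Delta\phi_\infty+f'(Q)\phi_\infty$ for a platform $Q$. Since $f'(Q)<0$, this forces $\phi_\infty=0$.

In case (L2), Lemma 6 shows that $z_k$ converges locally to $z=x\cdot\nu_*-c_kt+\text{const}$. In the coordinates $z$ and $x'\perp\nu_*$,
$$\partial_t\phi_\infty=\Delta_{x'}\phi_\infty+\mathcal L_k\phi_\infty+\phi_\infty|_{z=0}\,U_k'(z).$$
The projection $1-\Pi$ annihilates the last term. By Duhamel's formula and (F2),
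$$\|(1-\Pi)\phi_\infty(t)\|\le Ce^{-\beta(t-t_0)}\quad\text{for all } t_0<t\le0.$$
So $\phi_\infty=A(x',t)U_k'(z)$, where $A$ is a bounded ancient solution of $A_t=\Delta_{x'}A+U_k'(0)A$. Since $U_k'(0)<0$, we get $A=0$.

In both cases we have a contradiction. $\square$

Assume the hypothesis of (b), and let $v=u-\hat S[\xi]$. By Lemma 6, $\|v\|\to0$. Define
$$G_k=\partial_t\xi_k-r^{-2}\Delta_S\xi_k-c_k,\qquad H_k=r^{-2}|\nabla_S\xi_k|^2.$$
A direct computation, valid for arbitrary functions $\xi$ and $v$, gives
$$\mathcal N(\hat S[\xi]+v)=(\partial_t-\Delta)v-F(r,t;\xi,v,G,H),\tag{6.1}$$
where, with $U_k$ and its derivatives evaluated at $z_k$,
$$F=f(\hat S+v)-f(\hat S)+\chi\sum_k(G_kU_k'+H_kU_k'')+I,$$
$$I=f(\hat S)-\chi\sum_kf(U_k)+\Big(\chi\frac{N-1}r+2\chi_r\Big)\sum_kU_k'-(S-p)(\partial_t-\Delta)\chi .$$
The term $I$ depends only on $r$, $t$ and the values $\xi_1,\dots,\xi_n$.

For our $\xi$ and $v$, the left side of (6.1) vanishes. With the tails $D_j$ defined as in (2.2), equation (4.1) gives
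$$G_k=g_k+(m_k^{-2}-r^{-2})\Delta_S\xi_k,\qquad g_k=v(\xi_k\nu,t)+\sum_{j\ne k}D_j\big|_{r=\xi_k}.\tag{6.2}$$
On the support of $\chi$,
$$|m_k^{-2}-r^{-2}|\le C(1+|z_k|)t^{-3}.\tag{6.3}$$

We claim that, for bounded $\xi-m(t)$,
$$I=O(1/t),\qquad D_j|_{r=\xi_k}=O(1/t)\quad(j\ne k).\tag{6.4}$$
The effect of the cutoff is exponentially small, and the term containing $(N-1)/r$ is $O(1/t)$. It remains to consider $f(S)-\sum f(U_k)$. For $\xi_k\le r\le\xi_{k+1}$, the sizes of the gaps give $D_j=O(1/t)$ for $j\ne k,k+1$. If $k$ is a leader, one of $D_k,D_{k+1}$ is exponentially small. If $k$ is a follower, use (2.4) and (2.6). For $r\le\xi_1$ or $r\ge\xi_n$, all tails but one are $O(1/t)$. This proves (6.4).

If $f\in C^\infty$, then (6.4) also holds for all partial derivatives with respect to $\xi_1,\dots,\xi_n$. Indeed, each derivative of a tail is bounded by a multiple of that tail, and the expression estimated in (2.6) is $ab$ times a smooth function.

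Lemma 6 and (6.1)–(6.4) now give
$$Lv=\chi\sum_kv(\xi_k\nu,t)U_k'(z_k)+O(1/t)+o(1)|v|.$$
By Lemma 7 with $J=0$ and $b=1$,
$$\|v(t)\|+\|g_k(t)\|\le C/t.\tag{6.5}$$
Hence $\eta(t)\le Ct^{-1/2}$ in (5.1). Also $\Theta=Ct^{-\theta}$ and $|h'|\le C/t$.

Letting $t\to\infty$ in (5.1) gives $\|s_k-y_{\ell(k)}(T)\|\le CT^{-\theta/2}$. Taking $T=t^{1/4}$ in (5.1) then gives
$$\|y_k(t)-s_k\|\le Ct^{-\theta/8}.\tag{6.6}$$
Together with (6.5) and (2.1), this proves (b). $\square$

## 7. Proof of (c)

Let $f\in C^\infty$. Then all spatial derivatives of $u$ are bounded for $t\ge1$.

Write $\Omega^\alpha$ for a product of $|\alpha|$ rotation fields. Write $\phi\prec t^b$ if, for some $J$, we have $\|\phi(t)\|_J=O(t^{b+\epsilon})$ for every $\epsilon>0$. Such bounds can be multiplied. On shells, and for functions of $(\nu,t)$, the weight plays no role.

**Preliminary bounds.** First, $\|y\|_{C^j}\le C_jt^j$ for all $j$. This is known for $j\le1$. If it holds up to order $j$, then $|\Omega^\alpha g_k|\le Ct^j$ for $|\alpha|=j$, and (4.2) with $\tau=1$ gives it for $j+1$. Consequently, on shells, all $r$-derivatives of $\Omega^\alpha u$ and $\Omega^\alpha v$ are $O(t^{|\alpha|})$.

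Now apply the interpolation inequality $\|\phi\|_{C^i}\le C\|\phi\|^{1-i/l}\|\phi\|_{C^l}^{i/l}$, on an $r$-interval or on the sphere, with $l$ arbitrarily large. This gives two rules.

- **(I1)** If $\Omega^\alpha u\prec t^b$, then all its $r$-derivatives are $\prec t^b$ on shells. The same holds for $\Omega^\alpha v$.
- **(I2)** If $\|y\|_{C^j}\prec1$, then $\|y\|_{C^{j+i}}\prec t^i$ for all $i$. Hence, by (6.2), (6.3) and Lemma 6, for $|\alpha|\le j$ and on the support of $\chi$,
$$(1+|z_k|)^{-1}\Omega^\alpha(G_k-g_k)\prec t^{-1},\qquad\Omega^\alpha H_k\prec t^{-1}.$$

**Induction.** We prove, for every $j\ge0$,
$$\Omega^\alpha y_k\prec1,\qquad\Omega^\alpha v\prec t^{-1},\qquad\Omega^\alpha g_k\prec t^{-1}\qquad(|\alpha|\le j).\tag{$P_j$}$$
The statement $(P_0)$ follows from Lemma 6 and (6.5). Assume $(P_j)$ and let $|\alpha|=j+1$. By (4.2) with $\tau=t/2$, or by Lemma 6 if $j=0$,
$$\|y\|_{C^{j+1}}\prec t^{1/2}.\tag{7.1}$$

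*Step 1: the differentiated equation.* By the chain rule,
$$(\partial_t-\Delta)\Omega^\alpha v=\sum_kF_{\xi_k}\Omega^\alpha\xi_k+f'(u)\Omega^\alpha v+\chi\sum_k\big(U_k'\,\Omega^\alpha G_k+U_k''\,\Omega^\alpha H_k\big)+\mathcal R.\tag{7.2}$$
Each term of $\mathcal R$ is a partial derivative of $F$ of order at least two, multiplied by angular derivatives of $\xi,v,G,H$ of orders between $1$ and $j$.

Every partial derivative of $F$ taken only in the variables $\xi$ is
$$O\Big(|v|+\chi\sum_ke^{-\kappa|z_k|}(|G_k|+|H_k|)+t^{-1}\Big)\prec t^{-1}.$$
Every other term of $\mathcal R$ has a bounded coefficient and contains a derivative of $v$, $G_k$ or $H_k$. In the last two cases the coefficient is $O(\chi e^{-\kappa|z_k|})$. So $(P_j)$ and (I2) give
$$F_{\xi_k}\prec t^{-1},\qquad\mathcal R\prec t^{-1}.\tag{7.3}$$

*Step 2: the good unknown.* Put
$$\phi=\Omega^\alpha v-\chi\sum_kU_k'(z_k)\,\Omega^\alpha\xi_k.$$
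Linearize the identity (6.1) with respect to $(\xi,v)$ in the direction $(\Omega^\alpha\xi,\Omega^\alpha v)$. The left side becomes $L\phi$. The variation of $G_k$ is $\Omega^\alpha G_k$, and that of $H_k$ is $2r^{-2}\nabla_S\xi_k\cdot\nabla_S\Omega^\alpha\xi_k$. Comparing with (7.2),
$$L\phi=\mathcal R+\chi\sum_kU_k''\,\big(\Omega^\alpha H_k-2r^{-2}\nabla_S\xi_k\cdot\nabla_S\Omega^\alpha\xi_k\big).$$
Rotations are isometries, so the bracket is a sum of terms
$$r^{-2}\,\nabla_S\Omega^{\alpha'}\xi_k\cdot\nabla_S\Omega^{\alpha''}\xi_k,\qquad|\alpha'|,|\alpha''|\le j.$$
By (7.1), each is $\prec t^{-1}$ on the support of $\chi$. Thus $L\phi\prec t^{-1}$.

For $J\ge|\alpha|$ the norm $\|\phi\|_J$ is locally bounded, so Lemma 5 gives $\phi\prec1$. The difference $\Omega^\alpha u-\phi$ involves only derivatives of $\xi$ of order at most $j$. Hence $\Omega^\alpha u\prec1$. The same holds for lower orders by $(P_j)$.

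*Step 3: the positions.* Apply $\Omega^\alpha$ to (4.1). By the chain rule, Step 2, (I1) and $(P_j)$,
$$\mathcal H_k\Omega^\alpha y_k-u_r(\xi_k\nu,t)\,\Omega^\alpha y_k\prec1 .$$
Since $u_r\le-\delta$ there, the maximum principle gives $\Omega^\alpha y_k\prec1$. This holds for every $\alpha$ of length $j+1$, so (I2) now applies at order $j+1$.

*Step 4: the remainder.* Differentiate the second formula in (6.2), using (I1), Step 3 and the differentiated form of (6.4). This gives
$$\Omega^\alpha g_k-(\Omega^\alpha v)(\xi_k\nu,t)\prec t^{-1}.$$
Insert this, (7.3) and (I2) into (7.2):
$$L\Omega^\alpha v-\chi\sum_k(\Omega^\alpha v)(\xi_k\nu,t)\,U_k'(z_k)\prec t^{-1}.$$
Lemma 7 gives $\Omega^\alpha v\prec t^{-1}$, and then $\Omega^\alpha g_k\prec t^{-1}$. This proves $(P_{j+1})$.

**Conclusion.** Interpolate between (6.6) and the bound $\|y\|_{C^{2j}}\prec1$. For $t\le t'\le2t$ we obtain
$$\|y_k(t')-y_k(t)\|_{C^j}\le C_jt^{-\theta/32}.$$
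Summing over dyadic intervals shows that $y_k(t)\to s_k$ in $C^j$ for every $j$. In particular $s_k\in C^\infty$.

By $(P_j)$ and (I1), for all $j$ and $R$,
$$u\big((m_k(t)+\rho)\nu,t\big)\to U_k(\rho-s_k(\nu))\quad\text{in }C^j\big([-R,R]\times\mathbb S^{N-1}\big).$$
For $a\in(Q_k,Q_{k-1})$, Lemma 4 places the level set $\{u=a\}$ in such a shell, where $u_r\le-\delta$. The implicit function theorem gives the graph $\rho_a$ and its convergence.

After dilation by $1/m_k(t)$, the level set converges to the unit sphere in $C^2$. For $N\ge2$ its principal curvatures are therefore $(1+o(1))/(c_kt)>0$. This completes the proof of Theorem 1. $\square$
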